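\documentclass[amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Vacuum Levi-Civita Solutions and Their Singularity in Modified Gauss-Bonnet Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the static cylindrical vacuum solutions of $R+\alpha G^n$ gravity which approach a curved Levi-Civita metric far from the axis. Unlike the known solutions of Levi-Civita type in this theory, they need no supporting fluid. For $\alpha\neq0$ and $n\neq1$ we prove that they exist if and only if $n>1/2$. For each value of the mass parameter there is exactly one when $(n-1)\alpha>0$, and a one-parameter family with exponentially small hair when $(n-1)\alpha<0$. The leading correction to the metric is given in closed form. We also prove that, when the three Levi-Civita exponents are distinct, no such solution can be completed by a regular axis, a horizon or a wormhole throat. If $(n-1)\alpha>0$, it ends at a curvature singularity at finite proper distance.
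\end{abstract}
\maketitle

\section{Introduction}

A basic question about any modified theory of gravity is what becomes of the vacuum solutions of general relativity (GR). In $f(R)$ models with $f(0)=0$ which are regular at $R=0$, every Ricci-flat metric remains a solution. The modified Gauss-Bonnet theory $R+f(G)$ \cite{NO} is different. The invariant $G$ does not vanish on a general Ricci-flat metric, so it deforms the vacuum, and the deformed metric has to be found from nonlinear equations of fourth order.
\par
Symmetry makes this problem accessible. The static cylindrical vacuum of GR is the Levi-Civita (LC) metric \cite{LC}, the field of an infinite line with mass parameter $M$. Cylindrical vacua of $f(R)$ gravity were studied in \cite{Azadi}. For $f(G)=\alpha G^n$, Rodrigues, Houndjo, Momeni and Myrzakulov \cite{RHMM} kept the LC metric unchanged and computed the anisotropic fluid needed to support it. As they point out, this is a vacuum only when the theory reduces to GR. The metric also inherits its axis singularity from the ansatz. The seven families of \cite{HRMM} are likewise obtained by prescribing the metric and computing the fluid.
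\par
Closely related equations govern Bianchi I cosmologies. Middleton \cite{Middleton} classified the exact power-law vacua of $R+f(G)$ gravity. The curved Kasner metrics of GR are not among them, and $f\propto\sqrt G$ plays a special role. Bogadi \emph{et al.} \cite{Bogadi} studied the locally rotationally symmetric case numerically and found the Kasner regimes to be unstable. When $G$ is coupled to a scalar with a kinetic term, numerical work shows both nonsingular solutions with a Kasner-type future and singularities at which the determinant of the system vanishes \cite{KS,TT}. To our knowledge, it has not been settled whether $R+\alpha G^n$ gravity has a vacuum counterpart of the LC metric, whether it is unique, or whether it is singular.
\par
In this letter we address these three questions. We first reduce the vacuum equations, for a general $f$, to a rational first order system. For $f=\alpha G^n$ we then find all vacuum solutions with LC asymptotics. Finally we follow them into the region of strong curvature. The results concern the full nonlinear equations, and $\alpha$ is not assumed to be small.

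\section{Field equations of $f(G)$ gravity for a cylindrical metric}

We use the signature $(-+++)$, with $R>0$ on a sphere, and the vacuum action
\be
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,\left[R+f(G)\right],\qquad
G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
\ee
The signature and the normalization of $f$ differ from those of \cite{RHMM}. With the proper distance $r$ as radial coordinate, the metric is
\be
ds^2=-a_t(r)^2dt^2+dr^2+a_\varphi(r)^2d\varphi^2+a_z(r)^2dz^2 .\label{metric}
\ee
We label the directions $t,\varphi,z$ by $1,2,3$ in any order, and $(i,j,l)$ always denotes a permutation of these labels. Put $h_i=a_i'/a_i$ and $v=a_1a_2a_3$, and let $H_1,H_2,H_3$ be the elementary symmetric polynomials of the $h_i$. The curvature operator is diagonal, with sectional curvatures $-a_i''/a_i$ and $-h_ih_j$. Hence
\be
vR=-2v''+2vH_2,\qquad vG=-y',\qquad y\equiv-8a_1'a_2'a_3'=-8vH_3,\label{RG}
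\ee
and the Kretschmann scalar is
\be
{\cal K}=4\sum_i\left(a_i''/a_i\right)^2+4\sum_{i<j}(h_ih_j)^2 .\label{Kre}
\ee
\par
We define
\be
F=f_G,\qquad \psi=4F',\qquad U=\tfrac12\left(GF-f\right).
\ee
By a solution we mean one with $a_i>0$ and with $a_i$ and $F$ of class $C^2$. The metric variation of $\sqrt{-g}f$ is that of $\sqrt{-g}(FG-2U)$ at fixed $F$ and $U$. The reflections of $t,\varphi,z$ make the off-diagonal field equations trivial, so we may use a reduced Lagrangian, as in \cite{KS,Bogadi}. Replacing $dr$ by $N_rdr$ and integrating by parts, we find it to be proportional to $v(H_2/N_r-\psi H_3/N_r^3-N_rU)$. Variation of $N_r$ and of $\ln a_i$ gives, at $N_r=1$,
\begin{eqnarray}
&&H_2-3\psi H_3+U=0,\label{con}\\
&&P_i'=v\left(H_2-\psi H_3-U\right),\qquad P_i\equiv v\left(h_j+h_l-\psi h_jh_l\right).\label{dyn}
\end{eqnarray}
\par
The differences $P_i-P_j$ are constant. Conserved anisotropies of this kind are familiar from Bianchi I models (see e.g.\ \cite{dCWE}). To exploit them we introduce
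\be
x_i=1-\psi h_i,\qquad k_i=vh_ix_jx_l ,
\ee
for which
\be
k_i-k_j=v(h_i-h_j)x_l=P_j-P_i={\rm const}.\label{int}
\ee
If these constants do not all vanish, a constant rescaling of $v$ gives
\be
k_i=p_i+\lambda(r),\qquad \sum_ip_i=\sum_ip_i^2=1,\label{ki}
\ee
with constant $p_i$. Writing $\mu=-p_1p_2p_3$, the elementary symmetric polynomials of the $k_i$ are
\be
K_1=1+3\lambda,\qquad K_2=\lambda(2+3\lambda),\qquad K_3=\lambda^3+\lambda^2-\mu .
\ee
Where all $x_i>0$ we put $s=\psi/(vx_1x_2x_3)$, so that $1+sk_i=1/x_i$. In terms of the polynomials
\be
D=\prod_i(1+sk_i)=1+sK_1+s^2K_2+s^3K_3,\qquad \Theta=1+2\lambda+sK_2+s^2K_3,
\ee
direct substitution gives
\be
vh_i=k_i(1+sk_j)(1+sk_l),\qquad P_i=\Theta-p_i,\qquad v^2H_2=D(K_2+3sK_3),\qquad v^3H_3=K_3D^2 .\label{dict}
\ee
Denoting partial derivatives by the subscripts $s$ and $\lambda$, we obtain
\be
v'=D_s,\qquad F'=\frac{sv}{4D},\label{vF}
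\ee
and the constraint (\ref{con}) becomes
\be
v^2U=-K_2D .\label{con2}
\ee
\par
Equation (\ref{dyn}) now reads $v\Theta'=2D(K_2+sK_3)$. With $\gamma=v^4G/(8D^2)$ and $\eta=vs'-D$, this equation and $y'=-vG$ are respectively
\be
\Theta_\lambda\,v\lambda'+\Theta_s\,\eta=K_2D,\qquad
(K_2D+2K_3D_\lambda)\,v\lambda'+2K_3D_s\,\eta=\gamma D .\label{lin}
\ee
Comparing powers of $s$, one verifies the identity
\be
D_s\Theta_\lambda=(2K_1+sK_2)D+\Theta_sD_\lambda .\label{id}
\ee
It shows that the determinant of (\ref{lin}) is $-D\Delta$, where
\be
\Delta(\lambda)=K_2^2-4K_1K_3,\qquad \frac{d\Delta}{d\lambda}=-12K_3 .\label{Delta}
\ee
Therefore
\begin{eqnarray}
\Delta\,v\lambda'&=&\Theta_s\gamma-2K_2K_3D_s,\label{lam}\\
\Delta\,(vs'-D)&=&K_2(K_2D+2K_3D_\lambda)-\Theta_\lambda\gamma .\label{s}
\end{eqnarray}
\par
When $f_G$ is invertible, $G$ and $U$ are functions of $F$, with $dU/dF=G/2$. Equations (\ref{vF}), (\ref{lam}) and (\ref{s}) are then a closed first order system for $(v,F,\lambda,s)$ on the domain $v>0$, $1+sk_i>0$, $\Delta\neq0$. This system preserves (\ref{con2}). Indeed, multiply the first equation in (\ref{lin}) by $D_s$, subtract $s$ times the second, and use (\ref{id}). The result is $(K_2D/v^2)'=-GF'/2=-U'$. All the steps can be reversed, so any solution of the system which obeys (\ref{con2}) defines a vacuum metric through (\ref{dict}).

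\section{Vacuum solutions for $f(G)=\alpha G^n$}

Here we find the vacuum counterparts of the LC metric in the power-law model. In proper distance the LC metric has $a_i\propto r^{p_i}$, with
\be
(p_t,p_\varphi,p_z)=\frac{(M,\;1-M,\;M^2-M)}{M^2-M+1},\qquad \mu=\frac{M^2(M-1)^2}{(M^2-M+1)^3},
\ee
where $M$ is the parameter used in \cite{RHMM}. We exclude the flat cases $M=0,1$, so that $\mu>0$. We call a solution \emph{asymptotically LC} if
\be
rh_i\to p_i,\qquad r^2h_i'\to-p_i\qquad (r\to\infty).\label{ALC}
\ee
No rate of convergence is assumed. By (\ref{RG}), $r^4G\to16\mu>0$, so $G^n$ is defined near infinity for every real $n$. We count solutions near infinity, up to translations of $r$ and constant rescalings of the $a_i$. As in GR, the rescaling of $a_\varphi$ fixes the conicity.
\par
{\bf Theorem 1.} \emph{Let $\alpha\neq0$, $n\neq1$ and $M\neq0,1$.}
\begin{enumerate}
\item[(i)] \emph{If $n\le1/2$, there is no asymptotically LC vacuum solution.}
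\item[(ii)] \emph{If $n>1/2$ and $(n-1)\alpha>0$, there is exactly one.}
\item[(iii)] \emph{If $n>1/2$ and $(n-1)\alpha<0$, these solutions form a one-parameter family. The functions $\lambda(v)$, $s(v)$ of two members differ by $O(\exp(-\theta\Omega v^{2n-1}))$ for every $\theta<1$, where $\Omega^{-1}=(2n-1)\sqrt{4n|(n-1)\alpha|(16\mu)^{n-1}}$.}
\end{enumerate}
\emph{In cases (ii) and (iii) we can normalize $v/r\to1$. With}
\be
\varepsilon=-\tfrac14(n-1)\alpha(16\mu)^n\,v^{2-4n},
\ee
\emph{the metric has an asymptotic expansion to all orders in $\varepsilon$, which begins with}
\be
\frac{dr}{dv}=1-3\varepsilon+O(\varepsilon^2),\qquad
a_i\propto v^{p_i}\left[1-\frac{\varepsilon}{4n-2}\left(1-3p_i+\frac{4n}{p_i}\right)+O(\varepsilon^2)\right].\label{exp}
\ee
\par
\emph{The threshold.} Condition (\ref{ALC}) gives
\be
v=r^{1+o(1)},\qquad H_2=o(r^{-2}),\qquad H_3\sim-\mu r^{-3},\qquad U\sim\tfrac12(n-1)\alpha(16\mu)^nr^{-4n}.
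\ee
For $n\le1/2$ the constraint (\ref{con}) then forces
\be
\psi\sim\frac{(1-n)\alpha(16\mu)^n}{6\mu}\,r^{3-4n}.
\ee
If $n<1/2$, each $|x_l|$ grows like $r^{2-4n}$. Then $v(h_i-h_j)x_l$ is unbounded for a pair with $p_i\neq p_j$, contrary to (\ref{int}). If $n=1/2$, integration of $\psi=4F'$ gives $F\sim\alpha r^2/(24\sqrt\mu)$, whereas $F=\alpha/(2\sqrt G)\sim\alpha r^2/(8\sqrt\mu)$. This proves (i).
\par
\emph{The equations near infinity.} Let $n>1/2$. Now (\ref{con}) gives $\psi=o(r)$, so $x_i\to1$. By (\ref{int}), $v/r$ has a positive limit, which we normalize to $1$. Then (\ref{ki}) holds with the LC exponents, and
\be
\lambda\to0,\qquad s\to0,\qquad \Gamma\equiv\frac{v^4G}{16\mu}\to1 .\label{lim}
\ee
Conversely, (\ref{lim}) gives $\gamma\to2\mu$, $\Delta\to4\mu$ and $v'\to1$. Equations (\ref{lam}) and (\ref{s}) then give $v\lambda',vs'\to0$, and (\ref{ALC}) follows from (\ref{dict}). We must therefore find all solutions with the limits (\ref{lim}) as $v\to\infty$.
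\par
Put $\nu=2n-1$, $\chi={\rm sgn}\,\varepsilon$, and
\be
\delta=|\varepsilon|^{1/2},\qquad T=\frac{1}{\nu\delta},\qquad \zeta=\frac{\Gamma^{n-1}-1}{n-1},\qquad \sigma=\frac{s}{\delta}.
\ee
Then $d/dT=\delta\,v\,d/dv$, $\gamma=2\mu\Gamma/D^2$ and $F=-n\varepsilon v^2\Gamma^{n-1}/[4\mu(n-1)]$. The constraint (\ref{con2}) is $K_2D=2\varepsilon\Gamma^n$. By the implicit function theorem it determines $\lambda=\varepsilon\Gamma^n[1+O(|s|+|\varepsilon|)]$ as an analytic function. Since the system preserves the constraint, (\ref{lam}) then follows from the other equations. These become
\be
\frac{d\zeta}{dT}=4\delta\,[1+(n-1)\zeta]-\frac{\chi\mu}{n}\frac{\sigma}{DD_s},\qquad
\frac{d\sigma}{dT}=\nu\delta\sigma+{\cal H},\label{sys}
\ee
where ${\cal H}=vs'/D_s$ is given by (\ref{s}). The function ${\cal H}$ is analytic in $(\zeta,s,\varepsilon)$ near the origin, and
\be
{\cal H}=D-\frac{(1+s)\Gamma}{D^2}+O(s^2+|\varepsilon|)=1-\Gamma+(1+\Gamma)s+O(s^2+|\varepsilon|).\label{H}
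\ee
\par
The limits (\ref{lim}) force $\sigma\to0$ as well. Indeed, they give $d\sigma/dT\to0$ and $d\zeta/dT=-(\chi\mu/n)\sigma[1+o(1)]+o(1)$. If $|\sigma|\ge c>0$ at arbitrarily late times, then $|\sigma|\ge c/2$ during the following unit intervals. On each of them $\zeta$ changes by at least a fixed amount, which contradicts $\zeta\to0$. Thus the asymptotically LC vacua are exactly the solutions of (\ref{sys}) with $w=(\zeta,\sigma)\to0$.
\par
Write (\ref{sys}) as $dw/dT={\cal F}(w,\delta)$. The field ${\cal F}$ is analytic, ${\cal F}(0,0)=0$, and
\be
A=\partial_w{\cal F}(0,0)=\begin{pmatrix}0&-\chi\mu/n\\-1&0\end{pmatrix}.
\ee
With $\omega=\sqrt{\mu/n}$, the eigenvalues of $A$ are $\pm i\omega$ in case (ii), where $\chi=-1$, and $\pm\omega$ in case (iii), where $\chi=1$.
\par
\emph{The expansion.} Since $d/dT=-\nu\delta^2d/d\delta$ and $A$ is invertible, there is a unique formal solution $\sum_{m\ge1}w_m\delta^m$, each $w_m$ being fixed by the preceding ones. The equations are invariant under $(\delta,\sigma)\to(-\delta,-\sigma)$, so $\zeta$, $s$ and $\lambda$ are series in $\varepsilon$. To lowest order,
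\be
\lambda=\varepsilon+O(\varepsilon^2),\qquad s=\frac{4n}{\mu}\varepsilon+O(\varepsilon^2).
\ee
Using $p_i(1-p_i)=\mu/p_i$ in (\ref{dict}), we get $vh_i=p_i+\varepsilon(1+4n/p_i)+O(\varepsilon^2)$ and $v'=1+3\varepsilon+O(\varepsilon^2)$. Integration of $d\ln a_i/d\ln v=vh_i/v'$ gives (\ref{exp}).
\par
We pass from the series to true solutions by the classical method of integral equations \cite{CL,Wasow}. Let $w^{(N)}$ be the series truncated after the power $\delta^{N+1}$, with $N\ge2$, and let $u=w-w^{(N)}$. For small $u$ and $T\ge T_0(N)$,
\be
\frac{du}{dT}=Au+{\cal R}(T,u),\qquad |{\cal R}(T,0)|\le C_NT^{-N-2},\qquad |\partial_u{\cal R}|\le C\left(T^{-1}+|u|\right).\label{rem}
\ee
The constant $C$ is independent of $N$, because $|w^{(N)}|\le(|w_1|+1)\delta$ once $T_0(N)$ is large.
\par
\emph{Existence in case (ii).} Here $e^{AT}$ is bounded for all real $T$. Consider the map
\be
u\mapsto-\int_T^\infty e^{A(T-\tau)}{\cal R}(\tau,u(\tau))\,d\tau
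\ee
on the unit ball of the norm $\sup_{T\ge T_0}T^N|u|$. By (\ref{rem}) its Lipschitz constant is $O(1/N)$, and for fixed $N$ the image of $u=0$ has norm $O(1/T_0)$. Taking first $N$ and then $T_0$ large, we obtain a contraction of the ball. Its fixed point gives a solution $w_*=w^{(N)}+O(T^{-N})$.
\par
\emph{Uniqueness in case (ii).} At $\delta=0$ the system (\ref{sys}) is divergence free and conserves
\be
E(w)=\frac{\mu}{2n}\sigma^2+\int_0^\zeta(\Gamma-1)\,d\zeta=E_2(w)+O(|w|^3),\qquad E_2=\frac{\mu}{2n}\sigma^2+\frac12\zeta^2 .
\ee
Whether its oscillations can decay is decided at the next order. By (\ref{sys}) and (\ref{H}), the divergence along $w_*$ is
\be
{\rm tr}\,\partial_w{\cal F}(w_*,\delta)=\left[4(n-1)+\nu+2\right]\delta+O(\delta^2)=3\nu\delta+O(\delta^2).
\ee
Let $w$ be any solution tending to zero, and put $\xi=w-w_*$. Since $w_*=w_1\delta+O(\delta^2)$, Taylor's formula gives
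\be
\frac{d\xi}{dT}={\cal F}(\xi,0)+\delta B\xi+O\left(\delta|\xi|^2+\delta^2|\xi|\right),
\ee
where $B$ is a constant matrix with ${\rm tr}\,B=3\nu$.
\par
Choose linear coordinates in which $E_2=|\xi|^2/2$, so that $A$ generates rotations. Then $\xi\cdot B\xi=3\nu E_2+q(\xi)$, where $q$ is a traceless quadratic form. Every such form is the derivative along $A\xi$ of another quadratic form $\tilde q$. The function $\tilde E=E(\xi)-\delta\tilde q(\xi)$ therefore obeys
\be
\frac{d\tilde E}{dT}=3\nu\delta\,E_2(\xi)+O\left(\delta|\xi|^3+\delta^2|\xi|^2\right).
\ee
For large $T$, $\tilde E$ is comparable to $|\xi|^2$ and is nondecreasing. Since it tends to zero, $\xi\equiv0$. In particular $w_*$ does not depend on $N$, and so it has the full expansion. This proves (ii).
\par
\emph{Case (iii).} Let $u_\pm$ be the components of $u$ along the eigenvectors of $A$ with eigenvalues $\pm\omega$. The small bounded solutions of (\ref{rem}) on $[T_0,\infty)$ are exactly the small bounded solutions of
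\be
u_-=b\,e^{-\omega(T-T_0)}+\int_{T_0}^Te^{-\omega(T-\tau)}{\cal R}_-\,d\tau,\qquad
u_+=-\int_T^\infty e^{\omega(T-\tau)}{\cal R}_+\,d\tau ,
\ee
with $b=u_-(T_0)$. For large $T_0$ and small $b$, the right-hand side is a contraction of a small ball in the supremum norm. There is thus exactly one solution in this ball for each small $b$. Any solution which tends to zero is of this form once $T_0$ is large enough.
\par
The integral operators are also bounded, uniformly in large $T_0$, for the weights $(T/T_0)^N$ and $e^{\theta\omega(T-T_0)}$ with $0<\theta<1$. After shrinking the ball and increasing $T_0$, the same contraction estimate holds in these weighted norms. The first gives $u=O(T^{-N})$, hence the full expansion. The second shows that two solutions differ by $O(e^{-\theta\omega T})$. Since $\omega T=\Omega v^{2n-1}$, Theorem 1 is proved.
\par
As an example, the quadratic model $f=\alpha G^2$ has
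\be
\frac{dr}{dv}=1+\frac{192\alpha\mu^2}{v^6}+O(v^{-12}),\qquad
a_i\propto v^{p_i}\left[1+\frac{32\alpha\mu^2}{3v^6}\left(1-3p_i+\frac{8}{p_i}\right)+O(v^{-12})\right].
\ee
For $\alpha>0$ the mass parameter and the conicity determine the metric completely. For $\alpha<0$ there is one further parameter, which no term of the series detects. In general, uniqueness holds precisely when $f_{GG}>0$. For $\alpha=0$, or for the topological case $n=1$, we have $\varepsilon=0$, and (\ref{exp}) is the LC metric of GR.
\par
At the threshold $n=1/2$ the correction does not decay, and it can shift the exponents themselves. Take $a_i=r^{q_i}$ with $\sum q_i=1$ and $\bar\mu=-q_1q_2q_3>0$. Then $\psi=\alpha r/\sqrt{\bar\mu}$, $U=\psi H_3=-\alpha\sqrt{\bar\mu}/r^2$, and the $P_i$ are constant. Equations (\ref{con}) and (\ref{dyn}) hold exactly when $\sum q_i^2=1+4\alpha\sqrt{\bar\mu}$. This is the static form of the special role of $\sqrt G$ noted in \cite{Middleton}.

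\section{Continuation of the solutions towards the axis}

The expansion (\ref{exp}) fails where $|\varepsilon|\sim1$, and one may ask whether the Gauss-Bonnet term removes the singularity there. To allow $G$ to change sign we take $f=\alpha|G|^n$. This equals $\alpha G^n$ wherever $G>0$, and everywhere if $n$ is an even integer. For $n<1$, finiteness of $F$ requires $G\neq0$. We assume $M\notin\{-1,0,\frac12,1,2\}$, which means that the exponents are distinct, and we order them as $p_1>\frac23>p_2>0>p_3$.
\par
{\bf Theorem 2.} \emph{Let $n>1/2$, $n\neq1$ and $\alpha\neq0$. Consider any asymptotically LC vacuum solution with distinct exponents, continued to a maximal interval $(r_0,\infty)$, where $r_0\ge-\infty$. Then the Kretschmann scalar is unbounded as $r\to r_0$. If $(n-1)\alpha>0$, then $G>0$ everywhere and $r_0$ is finite, with}
\be
r-r_0\le\frac{C_0}{Q(r)},\qquad C_0=\frac{p_1-p_3}{p_1-p_2},\qquad Q=\frac{P_3}{v}=h_1+h_2x_1 .\label{bound}
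\ee
\par
In the proof, $c$ and $C$ denote positive constants which may change from line to line.
\par
\emph{Basic relations.} None of the constants in (\ref{int}) vanishes. By continuity from infinity,
\be
h_1>h_2>h_3,\qquad x_i>0
\ee
on the whole interval. The variables $(\lambda,s)$ are therefore defined everywhere, and $h_i$ has the sign of $k_i$.
\par
From (\ref{con}) and (\ref{dyn}) we have $\Theta'=2v(\psi H_3-U)$, while $(Fy)'=-2v\psi H_3-vGF$. Their sum is $-(2n-1)vf$. Since $\Theta\to1$ and $Fy\to0$ at infinity,
\be
\Theta+Fy=1+I,\qquad I(r)=(2n-1)\int_r^\infty vf\,dr .\label{mono}
\ee
The integral $I$ is nonzero and has the sign of $\alpha$.
\par
Equation (\ref{dyn}) with $i=3$ is the Riccati-type equation
\be
Q'=-(h_1+h_2)Q+h_1h_2-U.
\ee
Suppose that $h_2>0\ge h_3$, that is, $-p_2<\lambda\le-p_3$. Using $s>-1/k_1$, we find
\be
1<\frac{Q}{h_1}=1+\frac{k_2}{k_1(1+sk_2)}\le\frac{k_1}{k_1-k_2}\le C_0 .
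\ee
In particular $(h_1+h_2)Q-h_1h_2\ge h_1Q$, and so
\be
\left(\frac1Q\right)'\ge\frac1{C_0}+\frac{U}{Q^2}\qquad(h_2>0\ge h_3).\label{R1}
\ee
If also $\psi\le0$, then $Q\ge h_1+h_2$, and (\ref{con}) gives $U\ge-h_1h_2$. Since $2h_1h_2\le(h_1+h_2)Q/2$, we obtain
\be
\left(\frac1Q\right)'\ge\frac1{2C_0}\qquad(h_2>0\ge h_3,\ \psi\le0).\label{R2}
\ee
Finally, $K_3\le0$ in this range of $\lambda$, so (\ref{Delta}) gives
\be
\Delta\ge\Delta(-p_2)=(p_1-p_2)^2(p_2-p_3)^2>0\qquad(h_2>0\ge h_3).\label{Dpos}
\ee
\par
\emph{The sign of $G$.} We have $y'=-vG$ and $y\to0$ at infinity. As long as $G>0$, the function $y$ is positive and grows inwards. No $h_i$ can then vanish, and $h_2>0>h_3$. We call case (a) the situation in which $G>0$ on all of $(r_0,\infty)$.
\par
In the remaining case (b), $G$ has a largest zero $r_1$, and $n>1$. At $r_1$ we have $U=F=0$ and $\lambda>-p_2>-2/3$, so (\ref{con2}) gives $\lambda=0$. Then (\ref{mono}) reads $I=-\mu s^2$. Hence $\alpha<0$ and $s(r_1)\neq0$. Since $F<0$ for $r>r_1$, we have $s(r_1)<0$, and just inside $r_1$ we have $F>0$ and $G<0$. Moreover $U\le0$ everywhere, so (\ref{con2}) and continuity give $\lambda\ge0$ and $h_2>0$ everywhere.
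\par
Let $(r_2,r_1)$ be the maximal interval on which $G<0$. There $y$ decreases inwards. As long as $y\ge0$, (\ref{mono}) gives $\Theta<1$, whereas $s=0$ would give $\Theta=1+2\lambda\ge1$. So $s<0$, and $F$ grows inwards, as long as $y\ge0$. If $r_2>r_0$, then $G(r_2)=0$, hence $\lambda(r_2)=0$ and $y(r_2)>0$. Then $y>0$ on $[r_2,r_1]$ and $F(r_2)>0$, a contradiction. Thus $G<0$ on all of $(r_0,r_1)$.
\par
The part of $(r_0,r_1)$ on which $y\ge0$ has finite length, by (\ref{R2}) and $Q>0$. Inside any point where $y<0$, all $a_i'$ are positive and $a_1'a_2'a_3'\ge c$. The inequality of the arithmetic and geometric means gives $(a_1+a_2+a_3)'\ge c$, so this part has finite length too. Hence $r_0$ is finite in case (b).
\par
If $(n-1)\alpha>0$, case (b) is excluded and $U>0$. Integration of (\ref{R1}) then gives (\ref{bound}). It remains to prove, for either sign, that ${\cal K}$ is unbounded. Suppose that it is bounded. By (\ref{Kre}), the quantities $a_i''/a_i$ and $h_ih_j$ are then bounded, and so are $G$ and $U$.
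\par
\emph{An end at finite distance.} Let $r_0$ be finite. Each $a_i$ solves a linear equation with a bounded coefficient, so $a_i$, $a_i'$ and $y$ have finite limits at $r_0$.
\par
Suppose that $a_i(r_0)=0$. Then $a_i'(r_0)>0$, since otherwise $a_i\equiv0$. Thus $h_i\sim(r-r_0)^{-1}$, and the other two $h_j$ are $O(r-r_0)$. It follows that $i=1$ and $y(r_0)=0$. We are therefore in case (b), where $n>1$ and $F$ is bounded. But $v(h_2-h_3)x_1=p_2-p_3$ gives $x_1\ge c(r-r_0)^{-2}$. Hence $\psi\le-c/(r-r_0)$ near $r_0$, and $F$ is unbounded. This contradiction shows that all $a_i(r_0)>0$ and that the $h_i$ have finite limits.
\par
Next, $\psi$ is bounded near $r_0$. If $y(r_0)\neq0$, this follows from (\ref{con}). If $y(r_0)=0$, we are in case (b) with $y>0$ on $(r_0,r_1)$. Then $0\le\lambda\le-p_3$ and $-1/p_1<s<0$, and $|U|$ grows inwards, so $\psi=-sK_2/(vU)$ is bounded near $r_0$. Consequently $F$ has a finite limit, which for $n<1$ is nonzero because $G$ is bounded. The $x_i$ are bounded, and by (\ref{int}) they are bounded away from zero. Hence $\lambda$ and $s$ are bounded, and $1+sk_i\ge c$.
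\par
We also need $|\Delta|\ge c$ near $r_0$. If $y(r_0)\ge0$, this is (\ref{Dpos}). If $y(r_0)<0$, then near $r_0$ all $h_i\ge c$. Thus $K_2$, $K_3$ and $D_s=vH_1$ are bounded below by positive constants, while $\gamma<0$ and
\be
\Theta_s=K_2+2sK_3>K_2-2k_2k_3=k_1k_2+k_3(k_1-k_2)>0 .
\ee
Equation (\ref{lam}) gives $|\Delta\lambda'|\ge c$. On the other hand, $h_i'$ and $U'=G\psi/8$ are bounded. Differentiating $\psi=(H_2+U)/(3H_3)$ shows that $\psi'$ is bounded, and therefore so is $\lambda'$. Hence $|\Delta|\ge c$.
\par
The solution thus stays in a compact part of the domain on which the system (\ref{vF}), (\ref{lam}), (\ref{s}) is continuous. By Peano's theorem it extends beyond $r_0$, contrary to maximality.
\par
\emph{An end at infinite distance.} Let $r_0=-\infty$. We are then in case (a), with $(n-1)\alpha<0$. Choose $L$ with $|a_i''/a_i|\le L^2$. Then $|h_i|\le L$, since otherwise $h_i'\le L^2-h_i^2$ would make $h_i$ diverge at a finite value of $r$. From now on we consider $r\le0$, where
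\be
y=8vh_1h_2|h_3|\ge c .\label{ylow}
\ee
\par
The function $F$ is bounded there. For $n>1$ this follows from the bound on $G$. For $n<1$ we have $\alpha>0$ and $F>0$. Put $Z=1-p_3+I$ and $\beta=2-1/n\in(0,1)$. Since $P_3=vQ>0$, (\ref{mono}) gives $Fy<Z$, while $dZ/dy=\beta F<\beta Z/y$. Hence $Z\le Cy^\beta$ and $F\le Cy^{\beta-1}\le C$.
\par
The function $v$ is bounded too. By (\ref{ylow}), $(h_1-h_3)^3\ge c/v$, and (\ref{int}) gives $x_2\le Cv^{-2/3}$. So there is a $v_*$ such that $v\ge v_*$ implies $x_2\le1/2$, and therefore $4F'=\psi\ge1/(2L)$. Since $F$ is bounded, the intervals on which $v\ge v_*$ have uniformly bounded length. Together with $|v'/v|\le3L$, this bounds $v$.
\par
It now follows from (\ref{ylow}) that $v\ge c$ and $Q>h_1\ge c$. Also $y$ is bounded, so $y'=-vG$ gives $\int_{-\infty}^0G\,dr<\infty$. For $n<1$ this is impossible, because the bound on $F$ keeps $G$ away from zero. For $n>1$ it makes $U/Q^2$ integrable. Then (\ref{R1}) forces $1/Q$ to become negative as $r\to-\infty$, which is again impossible. Theorem 2 is proved.
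\par
The absolute value in $f$ matters only in case (b). If one keeps $f=\alpha G^n$ with a non-integer $n$, the solution leaves the domain $G\ge0$ of the theory at $r_1$. If $n$ is an odd integer, $F=n\alpha G^{n-1}$ cannot change sign although $F'(r_1)\neq0$. The solution then stops at $r_1$, where $G\sim c\,(r-r_1)^{1/(n-1)}$ has an unbounded gradient. In neither case is there a regular completion.

\section{Conclusion}

The LC metric solves the equations of $R+\alpha G^n$ gravity only in the presence of a fluid \cite{RHMM}. We have shown that it has a true vacuum counterpart exactly when $n>1/2$, with the far field (\ref{exp}). For $f_{GG}>0$ this counterpart is fixed by the same parameters as in GR. For $f_{GG}<0$ it carries one more parameter, whose effect is exponentially small at large distance. For distinct exponents the Gauss-Bonnet term does not remove the singularity. No such solution has a regular axis, a regular horizon, or a second asymptotic region of bounded curvature.
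\par
Some questions remain open. Theorem 2 does not cover $M=-1,\frac12,2$, where two exponents coincide and one of the constants (\ref{int}) vanishes. For $f_{GG}<0$ we have not decided whether the singularity always lies at finite proper distance. The series in $\varepsilon$ is proved to be asymptotic, and we make no claim about its convergence or about stability under time-dependent perturbations.

\end{document}
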